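# Curve operators are Toeplitz operators: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marché and Paul proved that the TQFT curve operators of the once-punctured torus and the four-punctured sphere are Toeplitz operators on $S^2$. They gave exact symbols with a full asymptotic expansion and computed the first two terms. We prove this for both surfaces at once, using a telescoping sum, Euler's beta integral and Taylor's formula. The proof needs no fusion rules, stationary phase or composition theorem for Toeplitz operators.

## 1. The theorem

Let $\Sigma$ be a torus with one marked point or a sphere with four. Fix angles $t_i\in(0,\pi)$. Let $\mathcal M$ be the space of conjugacy classes of $\mathrm{SU}_2$-representations of the punctured surface with trace $2\cos t_i$ around the $i$-th point.

The level $r$ tends to infinity through integers for which the colours $c_i=rt_i/\pi$ are integers, with $c_1$ odd (torus) or $\sum c_i$ even (sphere). A multicurve $\gamma$ acts on the TQFT space $V_r(\Sigma,c)$ by an operator $T_r^\gamma$. Its trace function $f_\gamma$ on $\mathcal M$ is the product of $-\operatorname{tr}\rho(\gamma')$ over the components $\gamma'$ of $\gamma$. Put
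$$N=\dim V_r(\Sigma,c),\qquad \hbar=1/N.$$

Define $J=[\tau_-,\tau_+]$ to be $[t_1/2,\ \pi-t_1/2]$ for the torus and $J_{12}\cap J_{34}$ for the sphere, where
$$J_{ij}=\big[\,|t_i-t_j|,\ \min(t_i+t_j,\ 2\pi-t_i-t_j)\,\big].$$
We assume that $\mathcal M$ is a smooth surface, that is:

**(H)** $\tau_-<\tau_+$, and for the sphere $t_1\pm t_2\pm t_3\pm t_4\notin2\pi\mathbb Z$ for all signs.

On $S^2=\mathbb C\cup\{\infty\}$, with coordinate $w=|w|e^{i\theta}$, put
$$s=\frac{|w|^2}{1+|w|^2},\qquad \zeta=\frac{w}{1+|w|^2},\qquad \varphi(s)=s(1-s).$$
Thus $S^2=\{(s,\zeta)\in\mathbb R\times\mathbb C:|\zeta|^2=\varphi(s)\}$. Its Laplacian is
$$\Delta=(1+|w|^2)^2\partial_w\partial_{\bar w}=\partial_s\,\varphi\,\partial_s+\frac1{4\varphi}\partial_\theta^2 .$$

Let $\mathcal H_N\subset L^2\big(\mathbb C,\ \pi^{-1}(1+|w|^2)^{-N-1}d^2w\big)$ be the space of polynomials of degree less than $N$. It has the orthonormal basis $e_n=w^n/\sqrt{B(n+1,N-n)}$, where $B$ is the beta function. Let $\operatorname{Op}(f)$ be multiplication by $f$ followed by orthogonal projection onto $\mathcal H_N$. We identify $V_r(\Sigma,c)$ with $\mathcal H_N$ by matching its standard basis (§2) with $(e_n)$.

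> **Theorem.** Assume (H). The action-angle coordinates of $\mathcal M$ extend to a diffeomorphism $\Phi:S^2\to\mathcal M$. For every multicurve $\gamma$ there are $f_N,\sigma_j\in C^\infty(S^2,\mathbb R)$ such that
> $$T_r^\gamma=\operatorname{Op}(f_N)\ \text{ at every level},\qquad f_N\sim\sum_{j\ge0}N^{-j}\sigma_j\ \text{ in }C^\infty(S^2),$$
> and
> $$\sigma_0=f_\gamma\circ\Phi,\qquad \sigma_1=-\tfrac12\Delta\sigma_0 .$$

Since $\|\operatorname{Op}(f)\|\le\sup|f|$, the sequence $(T_r^\gamma)$ is a Toeplitz operator in the usual sense.

This is the main theorem of Marché and Paul [MP]: their Result 1, in the exact form of their Theorems 4.7 and 4.12. Section 6 corrects a sign and a hypothesis in the printed statements and also covers their Result 2.

### Previous proofs

The proof in [MP] has the four steps in the table below.

A shortcut is noted in [MP, Remark 4.14] and [P]. One recognises three generators as Toeplitz operators, for instance by the description of band matrices due to Borthwick and Uribe [BU]. One then invokes the composition theorem for Toeplitz operators. This rests on that theorem and gives the operators only modulo $O(N^{-\infty})$. It also still needs the matrices of the generators and the identification of the symbols.

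Detcherry [D1, D2] treats surfaces of higher genus, but only over the interior of the moment polytope, which here excludes the two poles. Paul [P] treats singular $\mathcal M$ with a different quantization.

### What is new

The contribution is the proof.

| Step | In [MP] | Here |
|---|---|---|
| Matrices of the generators | Fusion rules for each surface (a long computation, omitted there) | One telescoping sum |
| Principal symbol | Trigonometry in $\mathrm{SU}_2$ for each surface | Completing a square |
| Exact symbol and its expansion | Mellin inversion, residues, Gamma function estimates, complex stationary phase in two variables | A closed formula for exponentials, then Taylor's formula |
| Subprincipal symbol | A computer algebra check, Turaev's product formula, a Wick symbol expansion | A function that is both real and imaginary vanishes |

The only outside inputs are the standard facts in §2. No result of [MP] is used in the proof.

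Several ideas are borrowed. The reduction to three generators and the use of holomorphy in a vertical strip come from [MP]. Band matrices are written with spin raising operators as in [BU]. Reading tridiagonal matrices off commutation relations is familiar from the Askey–Wilson algebra [Z]; see [T] for skein algebras.

## 2. Standard facts

Let $\nu=1$ for the torus and $\nu=2$ for the sphere. Let $\gamma_1,\gamma_2,\gamma_3$ be the usual simple curves that meet pairwise $\nu$ times. On the sphere they enclose the marked points $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$ respectively. Put
$$b_i=-2\cos t_i,\qquad L=\tau_+-\tau_-,\qquad \varepsilon=\nu\pi/r .$$
For the torus put $p_1=p_2=p_3=0$ and $p_0=b_1-2$. For the sphere put
$$p_1=b_1b_2+b_3b_4,\quad p_2=b_2b_3+b_1b_4,\quad p_3=b_1b_3+b_2b_4,\quad p_0=b_1b_2b_3b_4+\sum b_i^2-4 .$$

**(A) The TQFT** [BHMV]. The Kauffman skein algebra at $A=-e^{i\pi/2r}$ acts on $V_r(\Sigma,c)$. Multicurves act by Hermitian operators, and the loop around the $i$-th point acts by $b_i$. There is an orthonormal basis, indexed by the admissible colours $m$ of the edge dual to $\gamma_1$, on which $\gamma_1$ acts by $-2\cos(\pi m/r)$. Admissibility says that $\pi m/r$ runs through
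$$\tau_n=\tau_-+(n+\tfrac12)\varepsilon\quad(0\le n<N),\qquad\text{where }\varepsilon=L\hbar .$$

We write $T_{mn}=\langle Te_n,e_m\rangle$. The entries $(T_r^{\gamma_2})_{n+1,n}$ are nonzero by Proposition 4 below. We fix the phases of the basis vectors by making these entries negative, which is the normalisation displayed in [MP].

**(B) The skein algebra** [BP]. It is generated over $\mathbb Z[A^{\pm1}]$ by the $\gamma_i$ and the loops around the marked points. With those loops replaced by $b_i$, and indices in $\{1,2,3\}$ read cyclically,
$$A^\nu\gamma_i\gamma_{i+1}-A^{-\nu}\gamma_{i+1}\gamma_i=(A^{2\nu}-A^{-2\nu})\gamma_{i+2}+(A^\nu-A^{-\nu})p_{i+2}.$$
These relations come from resolving the $\nu$ crossings. At $A=-1$, the map $\gamma\mapsto f_\gamma$ is an algebra homomorphism [Bu].

**(C) The Fricke cubic** [G2, BG]. The functions $(x,y,z)=(f_{\gamma_1},f_{\gamma_2},(-1)^\nu f_{\gamma_3})$ embed $\mathcal M$ in $\mathbb R^3$. The image is the part of the surface
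$$x^2+y^2+z^2-xyz+p_1x+p_2y+p_3z+p_0=0\tag{1}$$
on which $x=-2\cos\tau$ with $\tau\in J$. By Goldman's formula [G1], the Poisson bracket $\{x,y\}$ is a nonzero constant times $2z-xy+p_3$.

## 3. An algebra of Toeplitz operators

This section does not involve TQFT. Put $s_n=(n+\frac12)\hbar$ and define
$$Se_n=s_ne_n,\qquad Ee_n=\sqrt{\varphi(s_n+\hbar/2)}\;e_{n+1}.$$
Since $\varphi(0)=\varphi(1)=0$, the following relations hold on all basis vectors, including the first and last:
$$g(S)E=E\,g(S+\hbar),\qquad E^*E=\varphi(S+\hbar/2),\qquad EE^*=\varphi(S-\hbar/2).\tag{2}$$

Let $\mathcal O$ be the algebra of functions $g(s,\hbar)$ which, for some $\delta,C>0$, are holomorphic and bounded by $Ce^{C|\operatorname{Im}s|}$ on
$$-\delta<\operatorname{Re}s<1+\delta,\qquad|\hbar|<\delta .$$
For $g\in\mathcal O$, $k\ge0$ and large $N$, put
$$[g]_k=E^k\,g(S+k\hbar/2,\hbar),\qquad [g]_{-k}=g(S+k\hbar/2,\hbar)\,E^{*k}.$$
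By (2), the finite sums $T=\sum_k[g_k]_k$ form an algebra $\mathcal A$, closed under adjoints. Define $a_0=a_0(T)$ and $a_1=a_1(T)$ by
$$\sum_{k\ge0}g_k\,\zeta^k+\sum_{k>0}g_{-k}\,\bar\zeta^{\,k}=a_0+\hbar a_1+O(\hbar^2).$$
These are smooth functions on $S^2$.

**Lemma 1.** *The functions $a_0,a_1$ depend only on $T$, and they are real if $T$ is Hermitian. The map $a_0$ is multiplicative. The operators with $a_0$ real and $a_1$ purely imaginary form a subring $\mathcal R$ of $\mathcal A$.*

*Proof.* The entry $(E^k)_{n+k,n}$ is a product of values of $\sqrt\varphi$ at $k$ points placed symmetrically about the midpoint $s=(s_n+s_{n+k})/2$. It therefore equals $\varphi(s)^{k/2}+O(\hbar^2)$, locally uniformly in $0<s<1$. So for every $k\in\mathbb Z$,
$$T_{n+k,n}=\hat a_k(s)+O(\hbar^2),\tag{3}$$
where $\hat a_k$ is the $k$-th Fourier coefficient in $\theta$ of $a=a_0+\hbar a_1$. The midpoints become dense as $N\to\infty$, so this proves the first sentence.

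Multiplying matrices gives
$$(TT')_{n+k,n}=\sum_{j+l=k}\hat a_j(s+l\hbar/2)\,\hat a'_l(s-j\hbar/2)+O(\hbar^2).$$
Hence $a_0(TT')=a_0a_0'$ and
$$a_1(TT')=a_0a_1'+a_1a_0'+\frac1{2i}\big(\partial_sa_0\,\partial_\theta a_0'-\partial_\theta a_0\,\partial_sa_0'\big).$$
This is Moyal's formula to first order. The remaining claims follow. ∎

The next lemma is well known when $\Omega=S^2$; see [BMS].

**Lemma 2.** *For every $N$ and every nonempty open $\Omega\subset S^2$, the map $\operatorname{Op}:C_c^\infty(\Omega)\to\operatorname{End}\mathcal H_N$ is onto.*

*Proof.* Otherwise a nonzero linear form $\sum\alpha_{mn}T_{mn}$ vanishes on the image. Then the nonzero polynomial $\sum\alpha_{mn}e_n\bar e_m$ in $w,\bar w$ vanishes on $\Omega\cap\mathbb C$, which is impossible. ∎

**Proposition 3.** *Every $T\in\mathcal A$ equals $\operatorname{Op}(f_N)$, where $f_N$ is smooth and has a full expansion in $C^\infty(S^2)$ beginning with*
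$$f_N\sim a_0+\hbar\,\big(a_1-\tfrac12\Delta a_0\big)+\cdots .$$

*Proof.* Taking sums and adjoints, we may assume $T=[g]_k$ with $k\ge0$.

*Step 1: exponentials.* In the coordinates $(s,\theta)$, the only possibly nonzero entries of $\operatorname{Op}(\zeta^kF(s))$ are
$$\operatorname{Op}(\zeta^kF)_{n+k,n}=\frac{\int_0^1F(s)\,s^{n+k}(1-s)^{N-n-1}\,ds}{\sqrt{B(n+1,N-n)\,B(n+k+1,N-n-k)}} .$$
Taking $F=1$ gives $E^k=\mu\operatorname{Op}(\zeta^k)$, where $\mu=\prod_{m=1}^k(1+m\hbar)$.

Put $D(u)=1-s+se^{-u}$. For $\alpha,\beta>0$ and $|\operatorname{Im}u|<\pi/2$ we have Euler's formula
$$\int_0^1\frac{s^{\alpha-1}(1-s)^{\beta-1}}{D(u)^{\alpha+\beta}}\,ds=e^{\alpha u}B(\alpha,\beta).$$
For real $u$ this is the substitution $s\mapsto se^{-u}/D(u)$, and both sides are analytic in $u$.

Take $\alpha=n+k+1$, $\beta=N-n$ and $u=\lambda\hbar$. The exponent $\alpha+\beta$ does not depend on $n$, so we obtain the exact identity
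$$[e^{\lambda s}]_k=\operatorname{Op}(\zeta^kK_\lambda),\qquad K_\lambda(s,\hbar)=\mu\,e^{-(k+1)\lambda\hbar/2}\,D(\lambda\hbar)^{-1/\hbar-k-1}.\tag{4}$$
The function $K_\lambda$ is smooth up to $\hbar=0$, because
$$\log K_\lambda=\log\mu-\frac{(k+1)\lambda\hbar}2+\lambda\big(1+(k+1)\hbar\big)\int_0^1\frac{se^{-v\lambda\hbar}}{D(v\lambda\hbar)}\,dv.\tag{5}$$
The integral is $s-\lambda\hbar\varphi/2+O(\hbar^2)$. Thus
$$K_\lambda=e^{\lambda s}\Big(1-\frac\hbar2\big[\varphi\lambda^2+(k+1)(1-2s)\lambda-k(k+1)\big]+O(\hbar^2)\Big).$$
On the other hand, for any smooth $h(s)$,
$$\Delta(\zeta^kh)=\zeta^k\big[\varphi h''+(k+1)(1-2s)h'-k(k+1)h\big].$$
Comparing the two gives
$$\zeta^kK_\lambda=\big(1-\tfrac\hbar2\Delta\big)(\zeta^ke^{\lambda s})+O(\hbar^2).\tag{6}$$

*Step 2: $g$ is a superposition of exponentials.* Choose a small $\delta<\frac12$ and a large integer $M$. Then $\tilde g=g/\cos^Ms$ is holomorphic and $O(e^{-|\operatorname{Im}s|})$ for $-\delta\le\operatorname{Re}s\le1+\delta$ and $|\hbar|\le\delta$. For real $\xi$ put
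$$G(\xi,\hbar)=\frac1{2\pi i}\int_{\operatorname{Re}s=c}\tilde g(s,\hbar)\,e^{-\xi s}\,ds .$$
This is independent of $c\in[-\delta,1+\delta]$. Taking $c=1+\delta$ for $\xi>0$ and $c=-\delta$ for $\xi<0$ gives
$$|G(\xi,\hbar)|\le Ce^{-\delta|\xi|}\big/\max(1,e^\xi).\tag{7}$$
By Cauchy's estimates, each $\hbar$-derivative of $G$ obeys such a bound for $|\hbar|\le\delta/2$.

Write $\cos^Ms=\sum_{|j|\le M}d_je^{ijs}$. For $s\in[0,1]$, Fourier inversion gives
$$g(s,\hbar)=\sum_jd_j\int_{\mathbb R}G(\xi,\hbar)\,e^{(\xi+ij)s}\,d\xi .$$
Accordingly we define
$$F(s,\hbar)=\sum_jd_j\int_{\mathbb R}G(\xi,\hbar)\,K_{\xi+ij}(s,\hbar)\,d\xi .$$

*Step 3: differentiation under the integral.* Let $\lambda=\xi+ij$, $0\le\hbar\le1/M$ and $s,v\in[0,1]$. Taking the real part of $D$ shows that
$$|D(v\lambda\hbar)|\ge\cos(M\hbar)\,\min(1,e^{-\xi\hbar}).$$
Since $\cos(M\hbar)^{-1/\hbar}$ is bounded, (4) gives $|K_\lambda|\le Ce^{C\hbar|\xi|}\max(1,e^\xi)$.

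Each derivative in $(s,\hbar)$ of the integrand in (5) is a polynomial in $s$, $v\lambda$, $e^{-v\lambda\hbar}$ and $1/D(v\lambda\hbar)$. It follows that all derivatives of $K_\lambda$ of order at most $l$ are bounded by
$$C_l\,(1+|\xi|)^{C_l}\,e^{C_l\hbar|\xi|}\max(1,e^\xi).$$
Once $C_l\hbar\le\delta/2$, the product of this bound with (7) is dominated by a fixed integrable function of $\xi$. So for every $l$ there is $\hbar_l>0$ such that $F$ is of class $C^l$ on $[0,1]\times[0,\hbar_l]$.

By (4) and Fubini's theorem, $T=\operatorname{Op}(f_N)$ for large $N$, where $f_N=\zeta^kF(s,1/N)$. Taylor's formula at $\hbar=0$ expands $f_N$ to all orders, with smooth coefficients, in every $C^l(S^2)$. The poles need no separate treatment, since $s$ and $\zeta$ are smooth there. By (6), the first two terms are those of $(1-\frac\hbar2\Delta)(\zeta^kg)$, as claimed.

*Step 4: smoothness for fixed $N$.* So far $f_N$ is of class $C^{l_N}$ with $l_N\to\infty$. By Lemma 2, $\operatorname{Op}$ has a linear right inverse $R_N$ with values in $C^\infty(S^2)$. For smooth $h$, the function $h+R_N\operatorname{Op}(f_N-h)$ is a smooth exact symbol of $T$. For fixed $N$, it tends to $f_N$ in $C^{l_N}$ when $h$ does. Choose it within $e^{-N}$ of $f_N$ in that norm. The expansion is unchanged. ∎

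## 4. The three generators

One rational function governs both the cubic (1) and the curve operators:
$$W(x)=x^2+p_1x+p_0+\frac{(p_2+p_3)^2}{4(x-2)}-\frac{(p_2-p_3)^2}{4(x+2)} .$$
For the torus, $W=x^2-4\cos^2(t_1/2)$. For the sphere,
$$(x^2-4)\,W=P_{12}P_{34},\qquad P_{ij}=x^2+b_ib_jx+b_i^2+b_j^2-4=\prod_\pm\big(x+2\cos(t_i\pm t_j)\big).\tag{8}$$
Indeed, both quartics begin with $x^4+p_1x^3+(p_0-4)x^2$, and both equal $(b_1\pm b_2)^2(b_3\pm b_4)^2$ at $x=\pm2$.

So in both cases $W(-2\cos\tau)$ is negative inside $J$. If $J\subset(0,\pi)$, it vanishes at $\tau_\pm$. Hypothesis (H) says that $J_{12}$ and $J_{34}$ have no common endpoint. Hence, under (H), we have $J\subset(0,\pi)$ and the zeros at $\tau_\pm$ are simple. For the torus both facts are immediate.

Put
$$q=e^{i\varepsilon/2},\qquad\kappa=q+q^{-1},\qquad X=T_r^{\gamma_1},\quad Y=T_r^{\gamma_2},\quad Z=(-1)^\nu T_r^{\gamma_3}.$$
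Since $q=(-A)^\nu$, the relations (B) read as follows on both surfaces:
$$qXY-q^{-1}YX=(q-q^{-1})(\kappa Z+p_3),\tag{9a}$$
$$qZX-q^{-1}XZ=(q-q^{-1})(\kappa Y+p_2),\tag{9b}$$
$$qYZ-q^{-1}ZY=(q-q^{-1})(\kappa X+p_1).\tag{9c}$$
Define $y_\kappa(x)$ and $z_\kappa(x)$ by
$$y_\kappa+z_\kappa=\frac{p_2+p_3}{x-\kappa},\qquad y_\kappa-z_\kappa=\frac{p_3-p_2}{x+\kappa}.$$
For all real $j$, write $\tau_j=\tau_-+(j+\frac12)\varepsilon$ and $x_j=-2\cos\tau_j$. By (A), $X=\operatorname{diag}(x_n)$.

**Proposition 4.** *Suppose $0<\tau_-<\tau_+<\pi$, and let $r$ be so large that $\tau_{-1},\tau_N\in(0,\pi)$. Then $Y$ and $Z$ are tridiagonal. With $j=n+\frac12$, their entries are*
$$Y_{nn}=y_\kappa(x_n),\qquad Z_{nn}=z_\kappa(x_n),\qquad |Y_{n+1,n}|^2=\frac{W(x_j)}{x_j^2-\kappa^2},\qquad Z_{n+1,n}=-e^{i\tau_j}\,Y_{n+1,n}.$$

*Proof.* The $(m,n)$ entries of (9a) and (9b) are
$$(qx_m-q^{-1}x_n)Y_{mn}=(q-q^{-1})(\kappa Z_{mn}+p_3\delta_{mn}),$$
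$$(qx_n-q^{-1}x_m)Z_{mn}=(q-q^{-1})(\kappa Y_{mn}+p_2\delta_{mn}).$$
For $m=n$, their sum and difference give the diagonal entries. For $m\ne n$, the system is homogeneous with determinant $-(x_m-x_{n+1})(x_m-x_{n-1})$, so $Y$ and $Z$ are tridiagonal. For $m=n+1$, the identity $qx_{n+1}-q^{-1}x_n=-e^{i\tau_j}(q^2-q^{-2})$ gives the formula for $Z_{n+1,n}$.

It remains to find $U_{n+1/2}=|Y_{n+1,n}|^2$. Set $U_{-1/2}=U_{N-1/2}=0$. Since $Y$ and $Z$ are Hermitian,
$$\overline{(ZY)_{nn}}=(YZ)_{nn}=Y_{nn}Z_{nn}-e^{i\tau_{n+1/2}}U_{n+1/2}-e^{-i\tau_{n-1/2}}U_{n-1/2}.$$
So the $(n,n)$ entry of (9c) is
$$-\sin\tau_{n+1}\,U_{n+1/2}+\sin\tau_{n-1}\,U_{n-1/2}=\sin\tfrac\varepsilon2\,\big(\kappa x_n+p_1-Y_{nn}Z_{nn}\big).\tag{10}$$
Put
$$W_j=(x_j^2-\kappa^2)\,U_j=-4\sin\tau_{j-1/2}\,\sin\tau_{j+1/2}\;U_j .$$
The numbers $x'=x_{n+1/2}$ and $x''=x_{n-1/2}$ satisfy
$$x'-x''=4\sin\tau_n\sin\tfrac\varepsilon2,\qquad x'+x''=\kappa x_n,\qquad(x'\mp2)(x''\mp2)=(x_n\mp\kappa)^2 .$$
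Multiply (10) by $4\sin\tau_n$, and use $4y_\kappa z_\kappa=(y_\kappa+z_\kappa)^2-(y_\kappa-z_\kappa)^2$. This gives
$$W_{n+1/2}-W_{n-1/2}=(x'-x'')\left(x'+x''+p_1-\frac{(p_2+p_3)^2}{4(x'-2)(x''-2)}+\frac{(p_2-p_3)^2}{4(x'+2)(x''+2)}\right).$$
The right side is $W(x')-W(x'')$. Thus $W_j-W(x_j)$ does not depend on $j$. Both terms vanish at $j=-\frac12$, where $\tau_j=\tau_-$. So $W_j=W(x_j)$. ∎

## 5. Proof of the Theorem

By Lemma 2, we may ignore finitely many levels.

**The generators lie in $\mathcal A$.** Regard
$$\tau=\tau_-+Ls,\qquad x=-2\cos\tau,\qquad\kappa=2\cos(L\hbar/2)$$
as functions of complex $s$ and $\hbar$. On the strip $0<\operatorname{Re}\tau<\pi$, the function $x$ is injective, omits $\pm2$, and tends to infinity as $|\operatorname{Im}\tau|\to\infty$. So for small $\delta$, on the domain used to define $\mathcal O$:

- the functions $x\pm2$ and $x\pm\kappa$ are bounded away from zero;
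- the only zeros of $W(x)$ are $s=0$ and $s=1$, and they are simple by (H).

It follows that
$$\frac{W(x)}{\varphi(s)\,(x^2-\kappa^2)}$$
is holomorphic, bounded and nowhere zero on that convex domain. It is positive for $s\in[0,1]$ and real $\hbar$. Let $g\in\mathcal O$ be its square root that is positive there. The functions $x,y_\kappa,z_\kappa,e^{\pm i\tau}$ also lie in $\mathcal O$.

With our choice of phases, Proposition 4 says that
$$X=[x]_0,\qquad Y=[y_\kappa]_0-[g]_1-[g]_{-1},\qquad Z=[z_\kappa]_0+[e^{i\tau}g]_1+[e^{-i\tau}g]_{-1}.$$
The coefficients depend on $\hbar$ only through $\kappa$, which is even in $\hbar$. So $a_1=0$ for all three operators, and $X,Y,Z\in\mathcal R$.

**The diffeomorphism.** Let a superscript $\circ$ denote the value at $\hbar=0$, that is, at $\kappa=2$. Define
$$\Phi(s,\zeta)=\big(a_0(X),a_0(Y),a_0(Z)\big)=\Big(x,\ \ y^\circ-2g^\circ\operatorname{Re}\zeta,\ \ z^\circ+2g^\circ\operatorname{Re}(e^{i\tau}\zeta)\Big).$$
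The point $(x,y,z)=\Phi(s,\zeta)$ satisfies
$$(z-z^\circ)+e^{-i\tau}(y-y^\circ)=2i\,g^\circ\sin\tau\cdot\zeta.\tag{11}$$
Since $g^\circ\sin\tau>0$, the formula for $\Phi$ defines a diffeomorphism from $[0,1]\times\mathbb C$ onto the slab $\{\tau\in J\}\subset\mathbb R^3$.

Completing the square in $y+z$ and $y-z$ turns the cubic (1) into
$$\big|(z-z^\circ)+e^{-i\tau}(y-y^\circ)\big|^2=-W(x).$$
By the definition of $g$, we have $-W(x)=(2g^\circ\sin\tau)^2\varphi(s)$. So by (11) this equation is $|\zeta|^2=\varphi(s)$. By (C), $\Phi$ therefore restricts to a diffeomorphism $S^2\to\mathcal M$.

Twice the real part of (11) gives
$$2z-xy+p_3=-4g^\circ|\zeta|\sin\tau\sin\theta=-\partial_\tau x\,\partial_\theta y .$$
By (C), the bracket $\{\tau,\theta\}$ is then a nonzero constant. So $\theta$ is the angle conjugate to $\tau$, scaled to have period $2\pi$, with origin where $f_{\gamma_2}$ is least. These are the action-angle coordinates used in [MP].

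**An arbitrary multicurve.** By (B), $T_r^\gamma$ is a noncommutative polynomial in $X,Y,Z,A^{\pm1},b_i$, with integer coefficients independent of $r$. The scalars $b_i$ and $A^{\pm1}=-e^{\pm iL\hbar/(2\nu)}$ lie in $\mathcal R$. By Lemma 1, $T_r^\gamma\in\mathcal R$.

The homomorphism $a_0$ sends $A$ to $-1$ and $T_r^{\gamma_i}$ to $f_{\gamma_i}\circ\Phi$. By the last sentence of (B),
$$a_0(T_r^\gamma)=f_\gamma\circ\Phi .$$
The function $a_1(T_r^\gamma)$ is purely imaginary because $T_r^\gamma\in\mathcal R$. It is real because $T_r^\gamma$ is Hermitian. Hence it is zero.

Proposition 3 now gives smooth exact symbols $f_N$ with a full expansion, in which $\sigma_0=f_\gamma\circ\Phi$ and $\sigma_1=-\frac12\Delta\sigma_0$. Since $T_r^\gamma$ is Hermitian, we may replace $f_N$ by its real part. ∎

## 6. Comparison with the printed statements

We use one consequence of §3. If $\sigma$ is continuous and $n/N\to s\in(0,1)$, then $\operatorname{Op}(\sigma)_{n+k,n}$ tends to the $k$-th Fourier coefficient of $\sigma(s,\cdot)$. For polynomials in $s,\zeta,\bar\zeta$ this follows from (3) and Proposition 3. The general case follows by uniform approximation. In particular, the operators determine the coefficients $\sigma_j$.

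**The sign of $\sigma_1$.** Result 1 of [MP] prints $+\frac12\Delta\sigma_0$, with the same $\Delta$ as ours. This is a slip. Their §5.3 computes the first correction to the Wick symbol both as $\sigma_1+\Delta\sigma_0$ and as $\frac12\Delta\sigma_0$, which gives our sign. As a direct check, $\operatorname{Op}(s)e_n=\frac{n+1}{N+1}e_n$ and $\Delta s=1-2s$, so $S=\operatorname{Op}(s-\frac\hbar2\Delta s)$ exactly.

**The hypothesis.** Condition (H) is the hypothesis of Result 1. Theorem 4.12 of [MP] is printed with the weaker condition that $c_1\ne c_2$ or $c_3\ne c_4$, in our labelling. That condition does not suffice.

To see this, take the odd multiples of $r=7$, $c=(3,2,3,2)$. Then $J_{12}=J_{34}=[\pi/7,5\pi/7]$. Proposition 4 applies, and by (8), $W(x)$ has a double zero at $s=0$. A principal symbol of $Y$ would therefore equal $y^\circ(s)-h(s)\,s\cos\theta$ near $s=0$, with $h$ smooth and positive. But $s\cos\theta=|w|\operatorname{Re}w/(1+|w|^2)$ is not smooth at $w=0$.

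**Singular $\mathcal M$.** Without (H), Theorem 4.7 and Result 2 of [MP] assert that there is an exact symbol with some finite regularity at the poles and with the stated expansion away from them. These existence statements follow from Lemma 2.

Indeed, let $\sigma_0$ be $f_\gamma$ in action-angle coordinates on $0<s<1$. Let $h_N$ be a smooth function on $S^2$ equal to $\sigma_0-\frac\hbar2\Delta\sigma_0$ for $\hbar\le s\le1-\hbar$. Add to it a smooth symbol of $T_r^\gamma-\operatorname{Op}(h_N)$ supported in $\{s<\hbar\}$. The result is a smooth exact symbol with the required expansion on every compact set avoiding the poles. The substance of the Theorem is thus that the expansion is uniform up to the poles.
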